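\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Restricted sumsets in abelian groups via compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of A.\ Plagne from 2006 on the Erd\H os--Heilbronn problem in abelian groups: forbidding equal summands lowers the least possible size of a sumset by at most two. We also find the exact least size of a restricted sumset in every finite abelian $2$-group.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For finite subsets $A$ and $B$ of an abelian group $G$, the \emph{sumset} and the \emph{restricted sumset} are
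\[A+B=\{a+b\mid a\in A,\ b\in B\},\qquad A\dotplus B=\{a+b\mid a\in A,\ b\in B,\ a\neq b\}.\]
Given positive integers $r,s\le|G|$, let $\mu_G(r,s)$ and $\xi_G(r,s)$ be the least values of $|A+B|$ and $|A\dotplus B|$, respectively, over all $A,B\subseteq G$ with $|A|=r$ and $|B|=s$. The first function is known for all abelian groups. Eliahou, Kervaire and Plagne \cite{EKP,EK05} extended the Cauchy--Davenport theorem to the formula
\begin{equation}\label{mu}
\mu_G(r,s)=\min_d\big(\lceil r/d\rceil+\lceil s/d\rceil-1\big)d,
\end{equation}
where $d$ runs over the orders of the finite subgroups of $G$.

Much less is known about $\xi_G$. For a group of prime order $p$, Erd\H os and Heilbronn conjectured that $|A\dotplus A|\ge\min\{p,2|A|-3\}$. This was proved by Dias da Silva and Hamidoune \cite{DH}, and for two sets by Alon, Nathanson and Ruzsa \cite{ANR}. K\'arolyi \cite{Karolyi} obtained the same inequality in every finite abelian group, with $p$ the least prime divisor of $|G|$. Eliahou and Kervaire \cite{EK98} treated sets of all sizes in elementary abelian $p$-groups. There $\xi_G(r,s)\ge\min\{\mu_G(r,s),r+s-3\}$ if $p$ is odd, and $\xi_G(r,s)=\mu_G(r,s)-1$ if $p=2$.

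In 2006 Plagne \cite{Plagne} conjectured that, in every finite abelian group, the least values of $|A+A|$ and $|A\dotplus A|$ over sets of a given size differ by at most $2$ (see Bajnok's survey \cite[Section 3]{Bajnok}). Related conjectures were made by Lev \cite{Lev00,Lev05} and studied by Pan and Sun \cite{PanSun}. The closest work to ours is the recent preprint \cite{ThreeConj}, which proves Lev's conjecture
\begin{equation}\label{lev}
|A\dotplus B|\ge|A|+|B|-2-\min_{c\in A+B}|A\cap(c-B)|.
\end{equation}
Writing $G[2]=\{g\in G\mid2g=0\}$, one deduces that $\xi_G(r,s)\ge\mu_G(r,s)-1-|G[2]|$. This gives Plagne's conjecture for groups of odd order, but in general the error grows with the $2$-rank. The whole conjecture would follow from another conjecture of Lev,
\begin{equation}\label{levfalse}
|A\dotplus B|\ge\min\{|A+B|,|A|+|B|-1\}-2.
\end{equation}
However, it is also shown in \cite{ThreeConj} that (\ref{levfalse}) fails in $\mathbb Z_4^d$ by as much as $d-2$.

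Our main theorem confirms Plagne's conjecture, and does so for two different sets in an arbitrary abelian group.

\begin{theorem}\label{thm1}
Let $G$ be an abelian group and let $r,s\le|G|$ be positive integers. Then
\[\mu_G(r,s)-2\le\xi_G(r,s)\le\mu_G(r,s).\]
\end{theorem}

In a finite abelian group, the least value of $|A+A|$ with $|A|=m$ is $\mu_G(m,m)$ (see \cite[Section 2]{Bajnok}). So Theorem \ref{thm1} contains the conjecture in the form stated above.

The constant $2$ is best possible for every $2$-rank. Take $G=\mathbb Z_2^h\times\mathbb Z_p$ and $A=\mathbb Z_2^h\times\{0,1,\ldots,c\}$, where $c\ge1$ and $p>2|A|$ is a prime. Then $\mu_G(|A|,|A|)=(2c+1)2^h$, while $|A\dotplus A|=(2c+1)2^h-2$.

We do not decide, for a general group, which of the three values allowed by Theorem \ref{thm1} is taken. For $2$-groups we obtain the complete answer.

\begin{theorem}\label{thm2}
Let $G$ be a finite abelian $2$-group and let $r,s\le|G|$ be positive integers. Then
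\[\xi_G(r,s)=\begin{cases}
\mu_G(r,s)-1,& r+s-\mu_G(r,s)\le|G[2]|\\
\mu_G(r,s),& r+s-\mu_G(r,s)>|G[2]|
\end{cases}.\]
\end{theorem}

Our principal tool is compression along a composition series, which replaces a set by a staircase of the same size. If the staircase of $A\dotplus B$ contains the sum of the staircases of $A$ and $B$, then (\ref{mu}) applies directly. If a point is missing, we use its position to split $A$, $B$ and $A\dotplus B$ into layers and to match these layers in triples. Nearly all of the triples can then be estimated by the Kemperman--Scherk theorem. For the layers along the Sylow $2$-subgroup, the matching is read off from binary expansions.

Section \ref{prel} lists the addition theorems that we quote. In Section \ref{compressions} we introduce compressions and study them in groups of odd order. Section \ref{twogroups} contains the proof of Theorem \ref{thm2}, which uses the polynomial method on a Lubin--Tate formal group. The two parts are combined in Section \ref{general}, where we prove Theorem \ref{thm1}. None of the proofs depends on \cite{ThreeConj}.

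From now on $[n]=\{0,1,\ldots,n-1\}$, and $\Gamma$ always denotes a finite abelian group of odd order. Sets may be empty unless stated otherwise.

\section{Background on sumsets in abelian groups}
\label{prel}

Formula (\ref{mu}) shows that $\mu_G(r,s)\le r+s-1$, and that for finite $G$ the function $\mu_G$ depends only on $|G|$.

Let $p$ be a prime and let $X,Y\subseteq\mathbb Z_p$ be nonempty. The Cauchy--Davenport theorem states that $|X+Y|\ge\min\{p,|X|+|Y|-1\}$. By \cite{DH,ANR},
\begin{equation}\label{anr}
|X\dotplus Y|\ge\begin{cases}
\min\{p,|X|+|Y|-2\},& |X|\neq|Y|\\
\min\{p,|X|+|Y|-3\},& |X|=|Y|
\end{cases}.
\end{equation}

The Kemperman--Scherk theorem \cite{Kemperman,Scherk} concerns finite subsets $X,Y$ of any abelian group. It states that if some element of $X+Y$ has exactly one representation $x+y$ with $x\in X$ and $y\in Y$, then $|X+Y|\ge|X|+|Y|-1$.

Doubling is injective on $\Gamma$. Hence, for $X,Y\subseteq\Gamma$, every element of $(X+Y)\setminus(X\dotplus Y)$ has exactly one representation, and this representation is $z+z$ with $z\in X\cap Y$. We will mostly use the Kemperman--Scherk theorem in the following form.

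\begin{lemma}\label{ks}
Let $z\in\Gamma$ and $X,Y,Z\subseteq\Gamma$. Suppose that $2z\notin X\dotplus Y$, and that $Z$ contains $X+Y$, $X\dotplus\{z\}$ and $\{z\}\dotplus Y$. Then
\[|Z\setminus\{2z\}|\ge|X\setminus\{z\}|+|Y\setminus\{z\}|.\]
\end{lemma}
\begin{proof}
The sum of $X\cup\{z\}$ and $Y\cup\{z\}$ lies in $Z\cup\{2z\}$, and $z+z$ is the only representation of $2z$ in it. Apply the Kemperman--Scherk theorem.
\end{proof}

We also need a theorem of Grynkiewicz \cite[Theorem 1.2]{Grynkiewicz}. Let $X$ and $Y$ be finite subsets of an abelian group with $|X|,|Y|\ge2$, and let $R$ be the set of elements of $X+Y$ with at least two representations. Then either
\[|X+Y|+|R|\ge2|X|+2|Y|-4,\]
or there are $X'\subseteq X$ and $Y'\subseteq Y$ with $|X\setminus X'|+|Y\setminus Y'|\le1$ and $X'+Y'=R$.

\begin{lemma}\label{twomissing}
If $X,Y\subseteq\Gamma$ and $|X+Y|\le|X|+|Y|-1$, then $|X\dotplus Y|\ge|X+Y|-2$.
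\end{lemma}
\begin{proof}
Otherwise there are distinct $z_1,z_2,z_3\in X\cap Y$ with $2z_i\notin R$ for all $i$. Then $|X+Y|+|R|\le2|X|+2|Y|-5$, so the second alternative holds. Some $z_i$ lies in $X'\cap Y'$, and therefore $2z_i\in R$. This is a contradiction.
\end{proof}

Finally, let $H$ be a subgroup of a finite abelian group $G$. The \emph{layers} of a set $S\subseteq G$ along $H$ are the sets
\[S_i=\{x\in G/H\mid|S\cap x|>i\},\qquad i\in[\,|H|\,].\]
They decrease as $i$ grows, and $\sum_i|S_i|=|S|$. If $X,Y\subseteq H$ and $g\in G$, then $(g+X)\dotplus(g+Y)=2g+(X\dotplus Y)$. So every bound for restricted sumsets in $H$ also holds for two subsets of one coset of $H$.

\section{Compressions}
\label{compressions}

\subsection{Background on compressions}

Compression is a standard method for sumsets; see Bollob\'as and Leader \cite{BL}. We use the recursion that also describes the standard monomials of a lexicographic Gr\"obner basis for the ideal of a finite set of points \cite{CM}.

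Fix a composition series $0=H_0<H_1<\cdots<H_t=\Gamma$, with factors of prime orders $p_1,\ldots,p_t$. We give $\Gamma/H_1$ the induced series. Let $M=[p_1]\times\cdots\times[p_t]$, ordered coordinatewise. A \emph{down-set} is a subset of $M$ that contains all elements below each of its elements.

The \emph{compression} $S^*\subseteq M$ of a set $S\subseteq\Gamma$ is defined by recursion on $t$. If $t=0$, then $\Gamma$ and $M$ are one-point sets, which we identify, and $S^*=S$. If $t\ge1$, then
\[S^*=\{(i,\alpha)\mid i\in[p_1],\ \alpha\in(S_i)^*\},\]
where the $S_i$ are the layers of $S$ along $H_1$. Induction on $t$ shows that $|S^*|=|S|$, that $S\subseteq S'$ implies $S^*\subseteq(S')^*$, and that $S^*$ is a down-set.

For down-sets $U,V\subseteq M$ put $U\boxplus V=(U+V)\cap M$, where the sum is taken in $\mathbb Z^t$. Since $U$ and $V$ are down-sets,
\begin{equation}\label{down}
\alpha\in U,\quad\beta\in V,\quad\gamma\in M,\quad\gamma\le\alpha+\beta\quad\Longrightarrow\quad\gamma\in U\boxplus V.
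\end{equation}
In particular, $U\boxplus V$ is the sumset of $U$ and $V$ in the group $\mathbb Z_{p_1}\times\cdots\times\mathbb Z_{p_t}$.

\begin{lemma}\label{sumcomp}
For all $A,B\subseteq\Gamma$ we have $A^*\boxplus B^*\subseteq(A+B)^*$.
\end{lemma}
\begin{proof}
This is clear for $t=0$. For $t\ge1$ and $i+j<p_1$, the Cauchy--Davenport theorem gives $A_i+B_j\subseteq(A+B)_{i+j}$. By induction, $(A_i)^*\boxplus(B_j)^*\subseteq((A+B)_{i+j})^*$, which is the claim.
\end{proof}

A \emph{matching} on a finite set is a set of triples $(i,j,k)$ of its elements in which every element occurs exactly once in each of the three positions.

\begin{lemma}\label{matching}
Let $a,b\ge0$ and $a+b<n$. There is a matching on $[n]$ that consists of the triple $(a,b,a+b)$, the triples $(i,i,i)$ with $a+b<i<n$, and triples $(i,j,k)$ with $i+j=a+b>k$, and in which every triple satisfies
\begin{equation}\label{triple}
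i+j\ge a+b,\qquad k\le i+b,\qquad k\le a+j.
\end{equation}
\end{lemma}
\begin{proof}
List the pairs $(i,j)$ with $i+j=a+b$ so that $|i-a|$ does not decrease, and give them the values $k=a+b,a+b-1,\ldots,0$ in this order. At least $|i-a|$ pairs precede $(i,j)$. Hence $k\le a+b-|i-a|$, which implies (\ref{triple}). The triples $(i,i,i)$ with $i>a+b$ satisfy (\ref{triple}) as well.
\end{proof}

\begin{example}
For $n=7$, $a=2$ and $b=1$ we may take the triples
\[(2,1,3),\ (1,2,2),\ (3,0,1),\ (0,3,0),\ (4,4,4),\ (5,5,5),\ (6,6,6).\]
\end{example}

A first application is an analogue of Lemma \ref{ks} for down-sets.

\begin{lemma}\label{ksdown}
Let $U,V,U_0,V_0\subseteq M$ be down-sets with $U_0\boxplus V_0\not\subseteq U\boxplus V$. Then
\[|(U\boxplus V_0)\cup(U_0\boxplus V)|\ge|U|+|V|.\]
\end{lemma}
\begin{proof}
Choose $\alpha\in U_0$ and $\beta\in V_0$ with $\alpha+\beta\in M\setminus(U\boxplus V)$. Apply Lemma \ref{matching} in each coordinate and take the product. We get a matching on $M$ whose triples $(i,j,k)$ satisfy $i+j\ge\alpha+\beta$, $k\le i+\beta$ and $k\le\alpha+j$. By (\ref{down}), the relations $i\in U$ and $j\in V$ cannot both hold. Also by (\ref{down}), the first implies $k\in U\boxplus V_0$, and the second implies $k\in U_0\boxplus V$. Now sum over the triples.
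\end{proof}

\subsection{Defective triples in groups of odd order}

Lemma \ref{sumcomp} is false for restricted sumsets, and we give its failure a name.

\begin{definition}
A triple $(A,B,C)$ of subsets of $\Gamma$ is \emph{defective} if $A\dotplus B\subseteq C$ and $A^*\boxplus B^*\not\subseteq C^*$.
\end{definition}

By Lemma \ref{sumcomp}, a defective triple satisfies $A+B\not\subseteq C$. Therefore
\begin{equation}\label{basepoint}
(A,B,C)\mbox{ is defective}\quad\Longrightarrow\quad2z\notin C\mbox{ for some }z\in A\cap B.
\end{equation}

Suppose now that $t\ge1$ and $A\dotplus B\subseteq C$. Put $p=p_1$ and take layers along $H_1$. For $i,j,k\in[p]$, the Cauchy--Davenport theorem and (\ref{anr}), applied to subsets of sizes $i+1$ and $j+1$ of the relevant cosets, give
\begin{align}
A_i\dotplus B_j&\subseteq C_k\quad\mbox{if }k\le i+j,\label{odd1}\\
A_i+B_j&\subseteq C_k\quad\mbox{if }k<i+j-1,\mbox{ or if }k<i+j\mbox{ and }i\neq j.\label{odd2}
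\end{align}
Call a coset $z\in\Gamma/H_1$ \emph{critical} if it meets both $A$ and $B$ and
\[|C\cap2z|<\min\{p,|A\cap z|+|B\cap z|-2\}.\]

\begin{lemma}\label{critical}
If there is a critical coset, then $|C|\ge|A|+|B|-3$.
\end{lemma}
\begin{proof}
Let $z$ be critical. By (\ref{anr}) there is an integer $a\ge1$ with
\[|A\cap z|=|B\cap z|=a+1,\qquad|C\cap2z|=2a-1<p.\]
Since $p$ is odd, $2a<p$. Take the matching on $[p]$ that Lemma \ref{matching} gives for the pair $(a,a-1)$. Replace its triples $(a,a-1,2a-1)$ and $(2a,2a,2a)$ by
\[(2a,a-1,2a-1)\quad\mbox{and}\quad(a,2a,2a).\]
The result is again a matching, and its triples satisfy $i+j\ge2a-1$, $k\le i+a$ and $k\le a+j$. They also satisfy the condition in (\ref{odd2}). Indeed, the triples with $i\neq j$ have $k<i+j$, and the others are $(i,i,i)$ with $i\ge2a+1\ge3$.

Fix a triple $(i,j,k)$. By (\ref{odd1}), $A_i\dotplus B_j\subseteq C_{2a-1}$, and so $2z\notin A_i\dotplus B_j$. Since $z\in A_a\cap B_a$, (\ref{odd1}) also shows that $C_k$ contains $A_i\dotplus\{z\}$ and $\{z\}\dotplus B_j$. It contains $A_i+B_j$ by (\ref{odd2}). Lemma \ref{ks} now gives
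\begin{equation}\label{offz}
|C_k\setminus\{2z\}|\ge|A_i\setminus\{z\}|+|B_j\setminus\{z\}|.
\end{equation}
Summing over the matching, we obtain $|C|-(2a-1)\ge|A|+|B|-2(a+1)$.
\end{proof}

\begin{proposition}\label{oddprop}
If $(A,B,C)$ is a defective triple in $\Gamma$, then $|C|\ge|A|+|B|-3$.
\end{proposition}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$. By Lemma \ref{critical} we may assume that no coset is critical. Together with (\ref{odd1}), this gives
\begin{equation}\label{odd3}
A_i+B_j\subseteq C_k\quad\mbox{whenever }k<i+j.
\end{equation}

By the definition of compression, there are $a,b$ with $a+b<p$ and $(A_a)^*\boxplus(B_b)^*\not\subseteq(C_{a+b})^*$. In view of (\ref{odd1}), the triple $(A_a,B_b,C_{a+b})$ is defective in $\Gamma/H_1$. So, by induction,
\begin{equation}\label{mainlayer}
|C_{a+b}|\ge|A_a|+|B_b|-3.
\end{equation}
By (\ref{basepoint}) there is $z\in A_a\cap B_b$ with $2z\notin C_{a+b}$. As $z$ is not critical, we must have
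\[|A\cap z|=a+1,\qquad|B\cap z|=b+1,\qquad|C\cap2z|=a+b.\]

Take the matching of Lemma \ref{matching} for $(a,b)$. Each of its triples other than $(a,b,a+b)$ has $k<i+j$. For such a triple, (\ref{triple}), (\ref{odd1}) and (\ref{odd3}) verify the hypotheses of Lemma \ref{ks}, and so (\ref{offz}) holds. For $(a,b,a+b)$, inequality (\ref{mainlayer}) says that (\ref{offz}) fails by at most $1$. Summing, we get
\[|C|-(a+b)\ge|A|+|B|-(a+b+2)-1,\]
as required.
\end{proof}

\begin{remark}
By (\ref{basepoint}), Proposition \ref{oddprop} is also a consequence of the inequality (\ref{lev}) proved in \cite{ThreeConj}.
\end{remark}

\section{Restricted sumsets in $2$-groups}
\label{twogroups}

In this section $T$ is a nontrivial finite abelian $2$-group, $L=|T[2]|$, $1\le r,s\le|T|$ and $m=\mu_T(r,s)$. By the \emph{digits} of a nonnegative integer we mean the powers of two occurring in its binary expansion.

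Fix a divisor $d$ of $|T|$ that attains the minimum in (\ref{mu}), and write
\[r=r_1+r_0,\qquad s=s_1+s_0,\qquad d\mid r_1,\quad d\mid s_1,\quad1\le r_0,s_0\le d.\]
Then $m=r_1+s_1+d$.

\begin{lemma}\label{digits}
The integers $r_1$ and $s_1$ have no common digit, and $\binom{m-1}{s-1}$ is odd.
\end{lemma}
\begin{proof}
For a power of two $e$, let $\varphi(e)=(\lfloor(r-1)/e\rfloor+\lfloor(s-1)/e\rfloor+1)e$ be the expression minimized in (\ref{mu}). The difference $\varphi(2e)-\varphi(e)$ equals $e$, $0$ or $-e$, according as $e$ is a digit of none, one or both of $r-1$ and $s-1$. A common digit $e$ of $r_1$ and $s_1$ would satisfy $d\le e<|T|$ and
\[\varphi(2e)-\varphi(d)\le(e-d)-e<0,\]
contrary to the choice of $d$. It follows that every digit of $s-1=s_1+(s_0-1)$ is a digit of $m-1=r_1+s_1+(d-1)$, and Lucas' theorem applies.
\end{proof}

For elementary abelian groups, Eliahou and Kervaire \cite{EK98} bounded restricted sumsets by testing membership in the ideal $(x^r,y^s)$. For cyclic groups of prime power order, K\'arolyi \cite{Karolyi} applied the polynomial method to roots of unity. A Lubin--Tate formal group lets us combine these two ideas in an arbitrary abelian $2$-group.

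\begin{proposition}\label{twoprop}
If $A,B\subseteq T$, $|A|=r$ and $|B|=s$, then $|A\dotplus B|\ge m-1$. If equality holds, then $r+s-m\le L$.
\end{proposition}
\begin{proof}
Write $L=2^h$. By \cite{LT}, over the ring of integers of the unramified extension of $\mathbb Q_2$ of degree $h$ there is a commutative formal group law $F(x,y)=x+y+\cdots$ with $F(x,x)=2x+x^L$. For every $N$, its points of order dividing $2^N$ form a group isomorphic to $(\mathbb Z_{2^N})^h$. So we may regard $T$ as a subgroup of $(\mathfrak m,F)$, where $\mathfrak m$ is the maximal ideal in the ring of integers $\mathcal O$ of a finite extension of $\mathbb Q_2$.

Let $n=|A\dotplus B|$. The power series
\[\Phi(x,y)=(x-y)\prod_{c\in A\dotplus B}\big(F(x,y)-c\big)\]
vanishes on $A\times B$. Apply Weierstrass division by $f(x)=\prod_{a\in A}(x-a)$ and $g(y)=\prod_{b\in B}(y-b)$. The remainder is a polynomial of degree less than $r$ in $x$ and less than $s$ in $y$. It vanishes on $A\times B$, and hence is zero. Thus $\Phi\in(f,g)$. Reducing modulo $\mathfrak m$, we obtain
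\begin{equation}\label{member}
(x+y)w^n\in J:=(x^r,y^s)\subseteq(\mathcal O/\mathfrak m)[[x,y]],
\end{equation}
where $w=x+y+\cdots$ is the reduction of $F$.

A power series lies in $J$ only if all its monomials do, so (\ref{member}) implies $(x+y)^{n+1}\in J$. By Lemma \ref{digits}, the monomial $x^{m-s}y^{s-1}$ occurs in $(x+y)^{m-1}$. It does not lie in $J$, because $m\le r+s-1$. Therefore $n\ge m-1$.

Suppose that $n=m-1$. Repeated squaring in characteristic $2$ gives $w^d\in(x^d,y^d)$, and so
\[w^m\in(x^d,y^d)^{\lceil r/d\rceil+\lceil s/d\rceil-1}\subseteq J.\]
Since $F(x,x)=2x+x^L$, we have $w\equiv x^L$ modulo $x+y$. Multiplying this congruence by $w^{m-1}$ and using (\ref{member}), we find that $x^Lw^{m-1}\in J$. The monomial $x^{L+m-s}y^{s-1}$ occurs in this series, and hence $L+m-s\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The theorem is obvious for the trivial group, so let $G=T$ and put $\nu=r+s-m$. By Proposition \ref{twoprop}, it remains to construct sets with $|A\dotplus B|\le m-1$ when $\nu\le L$. Note that $\nu=r_0+s_0-d$, and so $1\le\nu\le\min\{r_0,s_0\}\le d$.

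Choose a composition series $0=T_0<T_1<\cdots$ of $T$ that passes through $T[2]$, and let $K$ be its term of order $d$. Then $|K[2]|=\min\{d,L\}\ge\nu$. Hence there is a partition $K=E\cup P\cup Q$ with
\[E\subseteq K[2],\qquad|E|=\nu,\qquad|P|=r_0-\nu,\qquad|Q|=s_0-\nu.\]
For $0\le n<|T|$, let $S(n)$ be the union of the sets $T_{i+1}\setminus T_i$ over the digits $2^i$ of $n$. It has $n$ elements. Put
\[A=E\cup P\cup S(r_1),\qquad B=E\cup(-Q)\cup S(s_1).\]
These sets have sizes $r$ and $s$. Since $r_1$ and $s_1$ have no common digit, a sum $a+b$ lies in $S(r_1+s_1)$ unless both summands are in $K$. Therefore $|A+B|\le m$. Moreover, $a+b=0$ holds exactly when $a=b\in E$. So $0\in(A+B)\setminus(A\dotplus B)$, and $|A\dotplus B|\le m-1$.
\end{proof}

\section{Restricted sumsets in arbitrary abelian groups}
\label{general}

In the proof of Proposition \ref{oddprop}, only one triple of layers was not covered by Lemma \ref{ks}. Along a $2$-subgroup there will be a whole chain of such triples. We first show that the chain loses no more than a single triple does.

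\begin{lemma}\label{chain}
Let $X_0\supseteq\cdots\supseteq X_N$, $Y_0\supseteq\cdots\supseteq Y_N$ and $Z_0\supseteq\cdots\supseteq Z_N$ be subsets of $\Gamma$ such that $(X_0,Y_0,Z_0)$ is defective. Suppose that for $1\le u\le N$:
\begin{itemize}
\item[(a)] $Z_u$ contains $X_u\dotplus Y_0$ and $X_0\dotplus Y_u$;
\item[(b)] $Z_{u-1}$ contains $X_u+Y_0$ and $X_0+Y_u$.
\end{itemize}
Then the numbers $e_u=|X_u|+|Y_u|-|Z_u|$ satisfy $e_0+\cdots+e_N\le3$.
\end{lemma}
\begin{proof}
Note that (a) holds for $u=0$ too, and that $e_0\le3$ by Proposition \ref{oddprop}. So we may assume that $e_u\ge1$ for some $u\ge1$, and we fix the largest such $u$. Choose $z\in X_0\cap Y_0$ with $2z\notin Z_0$. By (b), $z\notin X_1\cup Y_1$.

Since $X_u+Y_u\subseteq Z_0$, Lemma \ref{sumcomp} gives $X_u^*\boxplus Y_u^*\subseteq Z_0^*$, and hence $X_0^*\boxplus Y_0^*\not\subseteq X_u^*\boxplus Y_u^*$. As $e_u\ge1$, Lemma \ref{ksdown} shows that $Z_u^*$ cannot contain both $X_u^*\boxplus Y_0^*$ and $X_0^*\boxplus Y_u^*$. By symmetry we may assume that $(X_u,Y_0,Z_u)$ is defective. Then
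\begin{equation}\label{top}
|Z_u|\ge|X_u|+|Y_0|-3.
\end{equation}
With $\Delta=|Y_0\setminus Y_u|$, this reads $e_u\le3-\Delta$. In particular, $\Delta\in\{1,2\}$.

For $0\le v<u$, conditions (a) and (b) allow us to apply Lemma \ref{ks} to $X_v$, $Y_{v+1}$ and $Z_v$. We get
\begin{equation}\label{lower}
|Z_v|\ge|X_v\setminus\{z\}|+|Y_{v+1}|.
\end{equation}
Summing over $v$ gives $e_0+\cdots+e_{u-1}\le\Delta+1$, and so $e_0+\cdots+e_N\le4$. Assume that this sum equals $4$. Then equality holds in (\ref{top}), and in (\ref{lower}) for every $v<u$.

\medskip

\underline{Case $\Delta=1$}: Here $Y_0=Y_u\cup\{z\}$, and (a) gives $(X_u\cup\{z\})\dotplus Y_0\subseteq Z_u$. So the triple $(X_u\cup\{z\},Y_0,Z_u)$ is defective as well. Proposition \ref{oddprop} now contradicts equality in (\ref{top}).

\medskip

\underline{Case $\Delta=2$}: Write $Y_0=Y_u\cup\{z,z'\}$. Let $v<u$ be the index with $z'\in Y_v\setminus Y_{v+1}$, and put $X=X_v\cup\{z\}$. Then $Y_{v+1}=Y_u$, and the two equalities become
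\begin{equation}\label{sizes}
|Z_v|=|X|+|Y_u|-1,\qquad|Z_u|=|X_u|+|Y_u|-1.
\end{equation}
We have $X+Y_u\subseteq Z_v$ by (b). Since $Y_0\setminus\{z\}\subseteq Y_v$, we have $X\dotplus Y_0\subseteq Z_v$ by (a). Hence $X+Y_0\subseteq Z_v\cup\{2z,2z'\}$. The element $2z$ has a unique representation in $X+Y_0$, so the Kemperman--Scherk theorem gives
\[|X+Y_0|\ge|X|+|Y_0|-1=|Z_v|+2.\]
It follows that equality holds here, that $2z'\notin Z_v$, and that $z'\in X$. By Lemma \ref{twomissing},
\begin{equation}\label{full}
X\dotplus Y_0=Z_v.
\end{equation}
Since $X_u+Y_0\subseteq Z_v$, neither $z$ nor $z'$ belongs to $X_u$.

Now apply (\ref{basepoint}) to $(X_u,Y_0,Z_u)$. We obtain $y\in X_u\cap Y_0$ with $2y\notin Z_u$. As $y\neq z,z'$, we have $y\in Y_u$. By (a), $X\dotplus Y_u\subseteq Z_u$, so $2y$ has a unique representation in $X+Y_u$. The Kemperman--Scherk theorem and (\ref{sizes}) give $X+Y_u=Z_v$, and then Lemma \ref{twomissing} gives $|Z_u|\ge|Z_v|-2$. By (\ref{sizes}), $|X|-|X_u|=|Z_v|-|Z_u|$. Therefore
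\[X=X_u\cup\{z,z'\}\quad\mbox{and}\quad|Z_v|=|Z_u|+2.\]
But then (\ref{full}) and (a) imply
\[Z_v\subseteq(X_u\dotplus Y_0)\cup(X\dotplus Y_u)\cup\{z+z'\}\subseteq Z_u\cup\{z+z'\},\]
which is a contradiction.
\end{proof}

For nonnegative integers $i$ and $j$, let $i\vee j$ be the sum of the digits occurring in at least one of them, and let $i\oplus j$ be the sum of the digits occurring in exactly one. Thus $i\oplus j\le i\vee j$. If $q$ is a power of two, then $([q],\oplus)$ is an abelian group.

The following definition records the properties of layers along a $2$-subgroup. We need it in this abstract form because we will pass to subfamilies of layers.

\begin{definition}
Let $q$ be a power of two. A \emph{system of height $q$} consists of three decreasing families $(A_i)$, $(B_i)$, $(C_i)$ of subsets of $\Gamma$, indexed by $[q]$, such that
\begin{align}
A_i\dotplus B_j&\subseteq C_k\quad\mbox{if }k\le i\vee j,\label{sys1}\\
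A_i+B_j&\subseteq C_k\quad\mbox{if }k<i\vee j.\label{sys2}
\end{align}
For $k\in[q]$ we put
\[D_k=\bigcup_{i\oplus j=k}A_i^*\boxplus B_j^*,\]
and we call the index $k$ \emph{defective} if $D_k\not\subseteq C_k^*$.
\end{definition}

\begin{lemma}\label{even}
If a system has an even defective index, then
\[\sum_k|C_k|\ge\sum_i|A_i|+\sum_j|B_j|-3.\]
\end{lemma}
\begin{proof}
Let $l$ be such an index. Choose $a$ and $b$ with $a\oplus b=l$ and $A_a^*\boxplus B_b^*\not\subseteq C_l^*$. Deleting the common digits of $a$ and $b$ only enlarges $A_a$ and $B_b$, so we may assume that there are none. Then $l=a+b$, both $a$ and $b$ are even, and the triple $(A_a,B_b,C_l)$ is defective. Choose $z\in A_a\cap B_b$ with $2z\notin C_l$. Since $(a+1)\vee b=a\vee(b+1)=l+1$, condition (\ref{sys2}) shows that
\begin{equation}\label{atz}
z\in A_i\Leftrightarrow i\le a,\qquad z\in B_j\Leftrightarrow j\le b,\qquad2z\in C_k\Leftrightarrow k<l.
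\end{equation}

We use the matching on $[q]$ formed by the triples
\[(i,j,k)=(k\oplus b,\,k\oplus a,\,k),\qquad k\in[q].\]
Call $k$ \emph{exceptional} if $k=l\vee(2^n-1)$ for some $n\ge0$. List the exceptional indices as $l+f_0<\cdots<l+f_N$. Here $f_0=0$, and no $f_u$ shares a digit with $l$. The corresponding triples are $(a+f_u,b+f_u,l+f_u)$. Since $(a+f_u)\vee b=a\vee(b+f_u)=l+f_u$, the sets
\[X_u=A_{a+f_u},\qquad Y_u=B_{b+f_u},\qquad Z_u=C_{l+f_u}\]
satisfy the hypotheses of Lemma \ref{chain}. So the sum of $|A_i|+|B_j|-|C_k|$ over the exceptional triples is at most $3$. By (\ref{atz}), the sum of
\begin{equation}\label{difference}
|A_i\setminus\{z\}|+|B_j\setminus\{z\}|-|C_k\setminus\{2z\}|
\end{equation}
over these triples is at most $1$.

Suppose that $k$ is not exceptional. We claim that $A_i+B_j\subseteq C_k$. We have $i\vee j=k\vee l$, so (\ref{sys2}) proves the claim if $k\vee l>k$. Otherwise $k=l+f$, $i=a+f$ and $j=b+f$, where $f>0$ shares no digit with $l$. As $k$ is not exceptional, some power of two $g$ below the largest digit of $f$ is not a digit of $k$. Then $B_j\subseteq B_{b+g}$ and $i\vee(b+g)=k+g>k$, so (\ref{sys2}) again proves the claim.

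Since $i\oplus j=l$ and $i\oplus b=a\oplus j=k$, condition (\ref{sys1}) shows that $2z\notin A_i\dotplus B_j$, and that $C_k$ contains $A_i\dotplus\{z\}$ and $\{z\}\dotplus B_j$. By Lemma \ref{ks}, the number (\ref{difference}) is at most $0$.

Summing (\ref{difference}) over all triples and using (\ref{atz}), we obtain
\[\sum_i|A_i|-(a+1)+\sum_j|B_j|-(b+1)-\sum_k|C_k|+l\le1,\]
which is the required inequality.
\end{proof}

Odd defective indices are reduced to even ones by splitting the system into residue classes modulo a power of two.

\begin{theorem}\label{system}
If a system satisfies $\sum_k|D_k|\ge\sum_k|C_k|+3$, then
\[\sum_k|C_k|\ge\sum_i|A_i|+\sum_j|B_j|-3.\]
\end{theorem}
\begin{proof}
By the hypothesis, defective indices exist. Let $d$ be the largest power of two that divides $k+1$ for every defective index $k$. Then $d$ divides the height $q$, and there is a defective index $l=d-1+dl'$ with $l'$ even. Choose $a$, $b$ and $\eta$ with
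\[a\oplus b=l,\qquad\eta\in(A_a^*\boxplus B_b^*)\setminus C_l^*.\]
For $k\in[d]$, let $r_k$, $s_k$, $c_k$ and $\delta_k$ be the sums of $|A_n|$, $|B_n|$, $|C_n|$ and $|D_n|$, respectively, over all $n\in[q]$ with $n\equiv k\pmod d$.

Every defective index is congruent to $d-1$, so $\delta_k\le c_k$ for $k<d-1$. The hypothesis therefore gives $\delta_{d-1}\ge c_{d-1}+3$. By (\ref{sys2}) and Lemma \ref{sumcomp}, $D_{d-1+du}\subseteq C_{k+du}^*$ for $k<d-1$ and $u\in[q/d]$. Hence
\begin{equation}\label{gap}
c_k\ge\delta_{d-1}\ge c_{d-1}+3\qquad\mbox{for }k<d-1.
\end{equation}

Fix $k\in[d]$, and let $i,j\in[d]$ be the residues of $k\oplus b$ and $k\oplus a$ modulo $d$. Then $i\oplus j=d-1$. As $n$ runs over the residue class of $k$ in $[q]$, the indices $n\oplus b$ and $n\oplus a$ run over the residue classes of $i$ and $j$. We claim that
\begin{equation}\label{class}
r_i+s_j\le\begin{cases}
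c_k,& k<d-1\\
c_k+3,& k=d-1
\end{cases}.
\end{equation}

\medskip

\underline{Case 1}: Suppose that $\eta\in A_{n\oplus b}^*\boxplus B_{n\oplus a}^*$ for some $n\equiv k\pmod d$. This always happens for $k=d-1$, where we may take $n=l$. Since
\[(i+du)\vee(j+dv)=d-1+d(u\vee v),\]
the families $(A_{i+du})$, $(B_{j+du})$ and $(C_{d-1+du})$, indexed by $u\in[q/d]$, form a system of height $q/d$. Because $(n\oplus b)\oplus(n\oplus a)=l$, the point $\eta$ shows that the even index $l'$ is defective in this system. Lemma \ref{even} gives $r_i+s_j\le c_{d-1}+3$. Together with (\ref{gap}), this proves (\ref{class}).

\medskip

\underline{Case 2}: Otherwise $k<d-1$, and $A_a^*\boxplus B_b^*\not\subseteq A_{n\oplus b}^*\boxplus B_{n\oplus a}^*$ for every $n\equiv k\pmod d$. The set $D_n$ contains both $A_{n\oplus b}^*\boxplus B_b^*$ and $A_a^*\boxplus B_{n\oplus a}^*$. By Lemma \ref{ksdown},
\[|A_{n\oplus b}|+|B_{n\oplus a}|\le|D_n|.\]
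Summing over $n$, we get $r_i+s_j\le\delta_k\le c_k$.

\medskip

As $k$ runs over $[d]$, so do $i$ and $j$. The theorem follows by adding the inequalities (\ref{class}).
\end{proof}

We can now prove Plagne's conjecture.

\begin{proof}[Proof of Theorem \ref{thm1}]
The upper bound holds because $A\dotplus B\subseteq A+B$. For the lower bound, let $|A|=r$, $|B|=s$ and $C=A\dotplus B$.

Suppose first that $G$ is finite. Let $T$ be its Sylow $2$-subgroup, $q=|T|$ and $\Gamma=G/T$. Take the layers of $A$, $B$ and $C$ along $T$. For $i,j\in[q]$ and every power of two $e$,
\[\big(\lfloor i/e\rfloor+\lfloor j/e\rfloor+1\big)e\ge\big(\lfloor(i\vee j)/e\rfloor+1\big)e>i\vee j,\]
and so $\mu_T(i+1,j+1)>i\vee j$. Let $x\in A_i$ and $y\in B_j$. If $x\neq y$, then $C$ has more than $i\vee j$ elements in the coset $x+y$. If $x=y$, it has at least $i\vee j$ elements there, by Theorem \ref{thm2}. Thus the layers form a system of height $q$.

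The group $G'=([q],\oplus)\times\mathbb Z_{p_1}\times\cdots\times\mathbb Z_{p_t}$ has the same order as $G$. Its subsets
\[A'=\bigcup_i\{i\}\times A_i^*,\qquad B'=\bigcup_j\{j\}\times B_j^*\]
have sizes $r$ and $s$, and $A'+B'=\bigcup_k\{k\}\times D_k$. By Theorem \ref{system}, either $|C|\ge|A'+B'|-2$ or $|C|\ge r+s-3$. In other words,
\begin{equation}\label{final}
|A\dotplus B|\ge\min\{|A'+B'|,r+s-1\}-2.
\end{equation}
By (\ref{mu}), both terms in the minimum are at least $\mu_{G'}(r,s)=\mu_G(r,s)$. This settles the finite case.

In general, $A\cup B$ generates a subgroup isomorphic to $K\times\mathbb Z^n$ with $K$ finite. Choose a prime $p>r+s$ so large that the projection onto $\overline G=K\times\mathbb Z_p^n$ is injective on $A\cup B$ and on $A+B$. The finite case gives $|C|\ge\mu_{\overline G}(r,s)-2$. A divisor of $|\overline G|$ either is the order of a subgroup of $K$ or exceeds $r+s$. So (\ref{mu}) gives $\mu_{\overline G}(r,s)\ge\mu_G(r,s)$, and the theorem is proved.
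\end{proof}

\begin{remark}
Inequality (\ref{final}) is a valid substitute for (\ref{levfalse}) in finite abelian groups. Lev's inequality becomes true once $A+B$ is replaced by the sum of the compressed sets.
\end{remark}

\end{document}
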